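# Inverse Participation Ratio and Intensity Moments of Large Quantum Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the inverse participation ratio of a Neumann quantum graph with incommensurate bond lengths is proportional, within constant factors, to the valency $v$. The proof covers all dense regular graphs, and Erdős–Rényi graphs on $V$ vertices with mean valency as small as $\ln^4V$. We also find the other moments of the intensity. The $q$th moment is of order $v^{-q}$ for $0<q<1/2$ and $v^{q-1}$ for $1/2<q<3$. Above $q=3$ the short-time prediction fails: when triangles are abundant, their scars contribute an extra factor $V^{q-3}$, up to logarithms.

---

Quantum graphs are among the few chaotic wave systems whose eigenstates solve a finite linear problem exactly. Since the work of Kottos and Smilansky [1] they have served as a testing ground for the relation between classical motion, level statistics and wave function structure; Ref. [2] is a recent survey. Kaplan [3] observed that Neumann graphs of large valency $v$ have eigenstates far less uniform than random matrix theory allows. He modeled the intensity as a short-time envelope times an independent long-time factor, and predicted an inverse participation ratio (IPR) ${\cal I}\approx Fv/4$. That the long-time contribution $F$ stays bounded was a hypothesis, tested numerically for $v\le15$.

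Later, Schanz and Kottos [4] identified rare strong scars on short cycles and predicted their statistics. Colin de Verdière [5] classified the semiclassical measures of a fixed graph, and Gnutzmann, Keating and Piotet [6] treated intensity correlations by a saddle-point analysis. Rigorous results for large graphs concern stars [7], vertices without backscattering [8], and quantum ergodicity on expanders that are equilateral or have a delocalized limiting tree [9]. To our knowledge, an upper bound on the IPR of the predicted order has not been proved even for the complete graph. Such a bound is a delocalization theorem for a random matrix with Cauchy tails. The known theorems for Lévy matrices [10] do not apply, because the diagonal here depends on the other entries. In this paper we prove the bound, determine the other moments, and locate the order at which short-time theory breaks down.

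Start from any simple $d$-regular host graph on $V$ vertices, and let $N(i)$ be the set of host neighbors of $i$. Keep each bond independently with probability $v/d$, where $\ln^4V\le v\le d$ and $V$ is large. The choice $v=d$ gives a fixed regular graph, such as the ring graphs of Ref. [3]. The choice $d=V-1$ gives an Erdős–Rényi graph. Let $B$ be the number of bonds kept and $v_i$ the valencies.

On a bond $e=(i,j)$ of length $L_e$ and phase $\theta_e=kL_e$, a real wave function is $\phi_i\cos kx+J_{ij}\sin kx$. Its derivative coefficient and its intensity are

$$
J_{ij}=\frac{\phi_j-\phi_i\cos\theta_e}{\sin\theta_e},\qquad
p_e=\phi_i^2+J_{ij}^2\le\frac{(|\phi_i|+|\phi_j|)^2}{\sin^2\theta_e}. \tag{1}
$$

We normalize $\sum_ep_e=1$. The Neumann conditions $\sum_jJ_{ij}=0$ read $h\phi=0$, with

$$
h_{ij}=\frac1{\sin\theta_{ij}},\qquad h_{ii}=-\sum_j\cot\theta_{ij}. \tag{2}
$$

Equivalently, the amplitudes on the $2B$ directed bonds are fixed by the unitary matrix $U=e^{i\theta}S$. Here $S$ has transmission amplitude $2/v_i$ and reflection amplitude $2/v_i-1$ at vertex $i$.

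To average over eigenstates, draw independent uniform phases and pick one of the $2B$ eigenvectors of $U$ at random. Degeneracies have probability zero [5]. If the eigenvalue is $e^{-i\alpha}$, the vector is an eigenstate for the phases $\theta_e+\alpha$, which we call the phases of that state.

Berkolaiko and Winn [11] proved that this reproduces the spectral average for any rationally independent lengths, if each state is weighted by $\bar L/\sum_eL_ep_e$, with $\bar L$ the mean length. Their statement covers all powers of linear functions of the $p_e$, and so extends to all continuous functions. For lengths in $[1,2]$, removing the weight and normalizing with the lengths changes the $q$th moment by a factor of at most $2^{q+1}$.

We write $\mathbb E$ and $\mathbb P$ for the independent bond variables, namely presence and phase. We write $\langle\cdot\rangle$ for the eigenstate average, followed by the average over graphs with all $v_i\in[v/2,2v]$. The excluded graphs have probability at most $2Ve^{-cv}$. The moments of the intensity $Bp_e$ are

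$$
M_q=\Big\langle\frac1B\sum_e(Bp_e)^q\Big\rangle,\qquad{\cal I}=M_2. \tag{3}
$$

**Theorem.** *For every host graph,*

$$
cv\le{\cal I}\le Cv\,V/d. \tag{4}
$$

*If $d\ge\kappa V$ for a fixed $\kappa>0$, then*

$$
M_q\asymp v^{-q}\quad(0<q<\tfrac12),\qquad M_q\asymp v^{q-1}\quad(\tfrac12<q<3). \tag{5}
$$

*If the host also has at least $\kappa V^3$ triangles, then for $q\ge3$*

$$
c\,v^{q-1}V^{q-3}\le M_q\le C\,v^{q-1}V^{q-3}\ln^{61}V. \tag{6}
$$

The positive constants $c,C$ depend at most on $q$ and $\kappa$ and may change from line to line. The symbol $\asymp$ means equality within such constants.

We first show that the short-time envelope of Ref. [3] gives the conditional mean intensity. Fix the graph. For a function $X$ of the phases other than $\theta_e$, and a function $\chi$ of $\theta_e$,

$$
\mathbb E\sum_{\rm states}p_eX=2\,\mathbb EX,\qquad
\mathbb E\sum_{\rm states}p_e\chi=2\,\mathbb E\rho_e\chi. \tag{7}
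$$

The left sides use the phases of each state, and

$$
\rho_e(\theta)=\frac{1-r_e^2}{|1-r_ee^{2i\theta}|^2}\asymp\frac{v}{1+v^2\sin^2\theta},\qquad
r_e=\Big(1-\frac2{v_i}\Big)\Big(1-\frac2{v_j}\Big).
$$

The first identity is a projection property of the Barra–Gaspard measure [5,12]. To check both, insert a Fourier mode $e^{i{\bf m}\cdot\theta}$. The left side becomes $\mathbb E\,e^{i{\bf m}\cdot\theta}\,{\rm tr}\,P_eU^{-\sum_fm_f}$, where $P_e$ projects on bond $e$. For $t>0$, every monomial of ${\rm tr}\,P_eU^t$ contains a positive power of $e^{i\theta_e}$. The part involving no other bond is $2r_e^{t/2}e^{it\theta_e}$ for even $t$ and zero for odd $t$. Negative $t$ follows by conjugation, and this proves Eq. (7).

Summing over bonds, the phase $\theta_e$ of a random state has density $(B-1+\rho_e)/B\asymp1$ relative to the uniform measure. Given that phase, $Bp_e$ has mean $B\rho_e/(B-1+\rho_e)\asymp\rho_e$. Jensen's inequality yields

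$$
M_q\ge cv^{q-1}\ \ (q>1),\qquad M_q\le C\max(v^{-q},v^{q-1})\ \ (0<q<1,\ q\ne\tfrac12). \tag{8}
$$

We will also use Eq. (7) averaged over graphs. If $X_e\ge0$ depends only on the bonds other than $e$, then $B\ge Vv/4$ gives

$$
\Big\langle\sum_ep_eX_e\Big\rangle\le4\max_e\mathbb EX_e. \tag{9}
$$

The difficult part is the upper bound for $q>1$. We will show that one vertex has little influence on averages of the Green function, and that a small local density of states is amplified in passing from the neighbors to a vertex. These two facts prevent the density from being small. We then return to eigenstates, and show that a large intensity requires a chain or a cycle of resonant bonds. The amplification is a finite-volume form of resonant delocalization on trees [13].

Two standard tools are needed. The first is Lloyd's averaging [14]. A bond contributes to $h$ a $2\times2$ block with eigenvalues $\tan(\theta/2)$ and $-\cot(\theta/2)$. These lie in the upper half plane for $|e^{i\theta}|<1$ and equal $i$ at $e^{i\theta}=0$. Averaging a resolvent over $\theta$ therefore replaces the block by $i$ times the identity.

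The second is the Hanson–Wright inequality [15]. For a vector $s$ of independent signs and a real matrix $A$,

$$
\mathbb P(|s^TAs-{\rm tr}A|>t)\le2e^{-c\min(t^2/\|A\|_{HS}^2,\ t/\|A\|)}. \tag{10}
$$

For Hermitian $0\le A\le1$ it gives $s^TAs\asymp{\rm tr}A$, except with probability $2e^{-c\,{\rm tr}A}$. We call an event *$m$-likely* if it fails with probability at most $Ce^{-cm}$.

Let $G=-(h+i\eta)^{-1}$, with $\eta=nv/d$ and $1\le n\le d$. Define

$$
\xi_j^2=v\eta\|Ge_j\|^2=v\,{\rm Im}\,G_{jj},\qquad g_j=\min(1,\xi_j),\qquad\gamma_j=\min(1,|G_{jj}|).
$$

Let $Y_i$ and $W_i$ be the averages of $g$ and $\gamma$ over $N(i)$. For fixed weights $0\le w_j\le1/d$ with $\sum w_j\le1$, we compare two resolvents by

$$
\Delta(G,G')=\sum_jw_j\big(|g_j-g_j'|+|\gamma_j-\gamma_j'|\big),
$$

filling missing rows and columns with zeros. If $G-G'$ has rank one, its Hilbert–Schmidt and trace norms are at most $2/\eta$. The Cauchy–Schwarz inequality then gives $\Delta\le4/\sqrt n$.

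Consider the bonds joining one vertex to a set $N$ of at most $d$ others. For a bond that is present, put $\omega_l=-\cot\theta_l$ and $1/\sin\theta_l=s_lD_l$, with $D_l=(1+\omega_l^2)^{1/2}$. Then $\omega_l$ is a standard Cauchy variable and $s_l$ is an independent sign. For an absent bond put $\omega_l=D_l=0$. Let $\Omega$ and $D$ be the corresponding diagonal matrices. For any fixed real symmetric $H$ whose indices include $N$, set

$$
G^0=-(H+i\eta)^{-1},\qquad\hat G=-(H+\Omega+i\eta)^{-1}.
$$

*Our first claim is that, uniformly in $H$,*

$$
\mathbb P\big(\Delta(\hat G,G^0)>t/\sqrt n\big)\le Ce^{-ct}. \tag{11}
$$

Let $A\subset N$ index the bonds present. Then $\hat G-G^0=G^0{\cal T}G^0$, with ${\cal T}=(\Omega_A^{-1}-G^0_{AA})^{-1}$. For $\varphi=G^0e_j$, the identity $\eta\,G^{0*}G^0={\rm Im}\,G^0$ gives

$$
\eta\|(\hat G-G^0)e_j\|^2=\varphi_A^*({\rm Im}\,{\cal T})\varphi_A.
$$

The $1/\omega_l$ are Cauchy, so ${\cal T}$ averages to $(-i-G^0_{AA})^{-1}$, whose norm is at most one. Averaging also over $A$,

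$$
\mathbb E\|(\hat G-G^0)e_j\|^2\le\frac{v}{d\eta}\|\varphi\|^2=\frac{\|G^0e_j\|^2}{n}.
$$

Since $|g_j-g_j^0|\le|\xi_j-\xi_j^0|/\xi_j^0$, the $g$ terms contribute at most $n^{-1/2}$ to $\mathbb E\Delta$. The $\gamma$ terms contribute at most $2\,\mathbb E|A|/(d\eta)\le2/n$, because the difference has rank at most $|A|$. Thus $\mathbb E\Delta\le a$, where $a=4/\sqrt n$.

Now switch on the $\omega_l$ one at a time. Each step moves the resolvent by at most $a$. From any stage, the conditional mean distance to the final resolvent is at most $a$, since the revealed terms can be absorbed in $H$. The conditional mean distance between two stopping times is therefore at most $2a$. So from any stopping time, the probability of ever moving farther than $4a$ is at most $1/2$, and the first such move has length at most $5a$. Iteration gives $\mathbb P(\Delta>5ar)\le2^{-r}$ for integers $r$. This is the John–Nirenberg argument [16], and it proves Eq. (11).

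*Our second claim concerns escape from the vertex. Suppose that $d^{-1}\sum_{l\in N}(g_l^0-\gamma_l^0)\ge y>0$ and $1\le m\le y^2\min(n,v)^{1/2}$. For any vector $z$ not depending on the signs, it is $m$-likely that*

$$
\eta\,{\rm dist}(\hat GDs,\mathbb Cz)^2\ge c\,vy^2/m, \tag{12}
$$

*with constants independent of $y$.*

Put $\Lambda=m/y$ and $\sigma^2=v/(\eta\Lambda^2)$. Let $\Psi=\hat GD$, with columns indexed by $N$, and define

$$
{\cal P}=\Psi^*\Psi(\Psi^*\Psi+\sigma^2)^{-1},\qquad
\Pi=\Psi(\Psi^*\Psi+\sigma^2)^{-1}\Psi^*,\qquad Q={\rm tr}\,{\cal P}={\rm tr}\,\Pi.
$$

The quantity $Q$ is a smoothed count of the singular values of $\Psi$ above $\sigma$. Redrawing bond $l$ changes $\Psi$ by a matrix with range along $u=\hat Ge_l$. By interlacing, it changes $Q$ by at most one.

Call $l$ good if

$$
|\omega_l|\le1,\qquad|\hat G_{ll}|\le1,\qquad u^*\Pi u\le\|u\|^2/4,\qquad\Pi_{ll}\le(16\sigma)^{-2}.
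$$

Redraw a good bond, and suppose it is now present with $\omega_l'=\omega_l+1/t$. By Schur's formula ${\cal P}'_{ll}=R^2/(R^2+\sigma^2)$, where

$$
R^2=\min_{b:\,b_l=0}\big(\|\Psi'(e_l+b)\|^2+\sigma^2\|b\|^2\big).
$$

For the minimizer put $\varphi=\Psi b$. The resolvent identity gives

$$
\Psi'(e_l+b)=\varphi+\tau u,\qquad\tau\,(t-\hat G_{ll})=tD_l'+\varphi_l.
$$

Let ${\cal E}^2=\|\varphi\|^2+\sigma^2\|b\|^2$. By Cauchy–Schwarz, $|f^*\varphi|\le(f^*\Pi f)^{1/2}{\cal E}$ for every vector $f$. Hence $|\tau|\|u\|\le R+{\cal E}/2$, while the triangle inequality gives ${\cal E}\le R+|\tau|\|u\|$. It follows that ${\cal E}\le4R$ and $|\tau|\|u\|\le3R$. If $R\le\sigma$, then $|\varphi_l|\le1/4$, whereas $|tD_l'|\ge1/\sqrt2$. We conclude that

$$
R\ge\min\Big(\sigma,\ \frac{\|u\|}{9|t-\hat G_{ll}|}\Big).
$$

Set $r=\max(\|u\|/\sigma,\ \eta\|u\|^2)$. We have $r\le1$, because $\eta\|u\|^2={\rm Im}\,\hat G_{ll}\le1$ and $\Lambda^2\le v$. The density of $t$ is at least $1/(13\pi)$ on $[-2,2]$. Integrating over $|t-{\rm Re}\,\hat G_{ll}|\le r$, the average over the redrawn bond satisfies

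$$
\mathbb E'{\cal P}'_{ll}\ge c\,\frac vd\,\frac{\|u\|^2}{\sigma^2r}=\frac cd\min(\Lambda\xi_l,\Lambda^2)\ge\frac{c\Lambda g_l}{d}. \tag{13}
$$

By Chernoff's inequality applied to $G^0$, followed by Eq. (11), it is $m$-likely that $\hat G$ satisfies

$$
\frac1d\sum_{l:\,|\omega_l|\le1}(g_l-\gamma_l)_+\ge y/8.
$$

Indices failing the second condition of goodness contribute nothing to this sum. Those failing the third have $\sum\xi_l^2\le4v\eta\,{\rm tr}\,\hat G^*\Pi\hat G\le4dQ/n$, and so contribute at most $2\sqrt{Q/n}$. At most $256\sigma^2Q\le256\,dQ/n$ indices fail the fourth. Thus either $Q\ge cy^2n\ge cm$, or the good indices contribute at least $y/16$. In both cases Eq. (13) gives $Q+\sum_l\mathbb E'{\cal P}'_{ll}\ge cm$.

Let $\Phi(\lambda)=\mathbb Ee^{-\lambda Q}$ for $0\le\lambda\le1$. Exchanging each bond with its redrawn copy shows that

$$
-\frac{d\Phi}{d\lambda}=\mathbb E\,Qe^{-\lambda Q}\ge e^{-1}\,\mathbb E\Big[e^{-\lambda Q}\sum_l\mathbb E'{\cal P}'_{ll}\Big].
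$$

Hence $-d\Phi/d\lambda\ge cm(\Phi-Ce^{-cm})$. This gives $\Phi(1)\le Ce^{-cm}$, so $Q\ge cm$ is $m$-likely. Projecting $\Psi$ orthogonally to $z$ lowers $Q$ by at most one. For the projected matrix, $\|\Psi s\|^2\ge\sigma^2s^T{\cal P}s$ and Eq. (10) give Eq. (12).

We apply both claims at a vertex $i$. Take $N=N(i)$, and let $H$ be the matrix (2) of the graph with $i$ and its bonds erased. Write $\mathbb E_i$ for the average over those bonds. Then $G-\hat G$ has rank one, so Eq. (11) holds for $G$ as well. Schur's formula gives

$$
vG_{ii}=-1/\zeta,\qquad v\,{\rm Im}\,\zeta=\eta+\eta\|\hat GDs\|^2,\qquad\xi_i^2={\rm Im}\,\zeta/|\zeta|^2.
$$

*Our third claim is the amplification. There are absolute constants $0<y<1/100$ and $n_0$ such that, for $n\ge n_0$,*

$$
Y_i^0-W_i^0\ge y/8\quad\Longrightarrow\quad\mathbb E_ig_i\ge4y. \tag{14}
$$

By Eq. (12), ${\rm Im}\,\zeta\ge\beta^2$ except with probability $C\varepsilon$, where $\beta=cy/\sqrt m$ and $\varepsilon=e^{-cm}$. Take $y=\varepsilon$ and consider

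$$
\Xi=\int_\varepsilon^1{\rm Im}\frac{-1}{\zeta+ir}\,\frac{dr}r\ \le\ \min\Big(\frac1\varepsilon,\ \xi_i^2\ln\frac1\varepsilon+\frac{\pi}{2|\zeta|}\Big).
$$

Lloyd's averaging replaces $\zeta$ in the integral by $i(v_i+\eta)/v$. Since $\eta\le v$ and $\mathbb E_iv_i=v$, convexity gives $\mathbb E_i\Xi\ge\frac13\ln(1/\varepsilon)$. When ${\rm Im}\,\zeta\ge\beta^2$, the displayed bound implies $\beta\,\Xi\le3g_i$. Therefore, for large $m$,

$$
3\,\mathbb E_ig_i\ge\beta\big(\tfrac13\ln(1/\varepsilon)-C\big)\ge cy\sqrt m.
$$

Fix $m$ so that the right side exceeds $12y$. This fixes $y$, and the condition on $m$ in the second claim holds for large $n$ and $v$. Equation (14) follows. From now on $y$ is a constant.

*Our fourth claim is that, for every vertex $j$ and all $1\le n\le d$,*

$$
\mathbb P(Y_j-W_j<y/2)\le Ce^{-c\sqrt n}. \tag{15}
$$

We use a concentration argument of the type introduced by Chatterjee [17]. Put $\delta=y/100$. Let $f=d^{-1}\sum_{i\in N(j)}f_i$, where $|f_i|\le1$ and $\mathbb E_if_i\le\delta$. Suppose that $|f(G)-f(G')|\le C\Delta(G,G')$ for some choice of weights. Let $f^{(i)}$ be the value of $f$ with vertex $i$ erased.

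For $0\le\lambda\le c\sqrt n$, Eq. (11) gives $\mathbb E_i|e^{\lambda(f-f^{(i)})}-1|\le\delta/4$. Consequently $\mathbb E_if_ie^{\lambda f}\le2\delta\,\mathbb E_ie^{\lambda f}$. Averaging over $i$ and integrating in $\lambda$, we find $\mathbb Ee^{\lambda f}\le e^{2\delta\lambda}$, and so

$$
\mathbb P(f>3\delta)\le e^{-c\sqrt n}. \tag{16}
$$

First take $f_i=\gamma_i$. Lloyd's averaging of $(-iG_{ii})^{1/2}$, whose argument lies in $[-\pi/4,\pi/4]$, gives $\mathbb E_i\gamma_i\le\mathbb E\min(1,\sqrt{2/v_i})\le\delta$. Thus $W_j\le3\delta$ is $\sqrt n$-likely.

Next let $\varpi(n)=\max_j\mathbb P(Y_j<y)$. For $d/2<n\le d$ we have $\xi_i^2\le2$ and $\mathbb E_i\xi_i^2\ge1/2$, so $\mathbb E_ig_i\ge1/4$. Taking $f_i=4y-g_i$ gives $\varpi(n)\le e^{-c\sqrt n}$.

For $n_0\le n\le d/2$ take $f_i=\psi(Y_i-W_i)-g_i$. Here $\psi$ is zero below $y/4$, equals $4y$ above $y/2$, and is linear between. If the hypothesis of Eq. (14) holds, then $\mathbb E_if_i\le0$. Otherwise Eq. (11) gives $\mathbb E_i\psi\le\delta$, after enlarging $n_0$. So Eq. (16) applies.

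Because $\|Ge_l\|$ decreases with $\eta$, we have $Y_i(n)\ge Y_i(2n)/\sqrt2$. Hence $\psi=4y$ whenever $Y_i(2n)\ge y$ and $W_i(n)\le3\delta$. If $Y_j(n)<y$ and $f\le3\delta$, one of these two conditions fails for at least half of the $i\in N(j)$. Markov's inequality gives

$$
\varpi(n)\le2\varpi(2n)+3e^{-c\sqrt n}.
$$

Iterating up to the range $(d/2,d]$ yields $\varpi(n)\le Ce^{-c\sqrt n}$. This proves Eq. (15), the case $n<n_0$ being trivial.

We can now return to eigenstates. Call a bond $e$ *$K$-regular* if the variables of the other bonds force every eigenstate to satisfy, at both endpoints $j$ of $e$,

$$
d\,\phi_j^2\le K\|\phi\|^2, \tag{17}
$$

$$
v^2\phi_j^2+p_e\le K\sum_{f\ni j,\,f\ne e}p_f, \tag{18}
$$

$$
\sum_{f\ni j,\,f\ne e}\min\big(1,(v\sin\theta_f)^{-2}\big)\le K. \tag{19}
$$

*Our fifth claim is that $K$-regularity is $K^{1/3}$-likely for $1\le K\le2v$.* By Eq. (9), this implies

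$$
\Big\langle\sum_{e\ {\rm irregular}}p_e\Big\rangle\le Ce^{-cK^{1/3}}. \tag{20}
$$

Equation (19) follows from Chernoff's inequality, since its terms are independent, lie in $[0,1]$, and have bounded total mean. For the other two, write $e=(j,j')$ and $K=Cm^3$, where we may assume $m$ large.

Form $H$ by erasing $j$ and its bonds, and then deleting row and column $j'$. On the remaining vertices an eigenstate satisfies

$$
(H+\Omega)\phi=-\phi_jDs-\phi_{j'}b', \tag{21}
$$

where $b'$ is column $j'$ of $h$, restricted to these vertices. Since $\|\hat G(H+\Omega)\|\le1$, we get $\|\phi\|\ge|\phi_j|\,{\rm dist}(\hat GDs,\mathbb C\hat Gb')$. Take $n=Cm^2$. Deleting $j'$ changes the resolvent by rank one. So Eqs. (11) and (15) make the hypothesis of the second claim $m$-likely, with $y/4$ in place of $y$. Then Eq. (12) gives $\|\phi\|^2\ge c\,d\phi_j^2/m^3$, which is Eq. (17).

For Eq. (18), fix which bonds are present. We may assume all valencies are of order $v$. The matrices $H$ and $H+\Omega$ are almost surely invertible, because their determinants are rational in the $e^{i\theta_f}$ and nonzero at the origin. Let $J$ be the vector with components $s_lJ_{jl}$, over the $v_j-1$ other bonds at $j$. Equations (1) and (21) give

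$$
J=\phi_jZs+\phi_{j'}z,\qquad Z=\Omega-D(H+\Omega)^{-1}D,\qquad z=-D(H+\Omega)^{-1}b'.
$$

Neither $Z$ nor $z$ depends on the signs.

Conjugated by the signs, $Z$ maps values to derivatives at the ends of these bonds when they are cut from $j$. Its Cayley transform $(1+iZ)(1-iZ)^{-1}$ is therefore unitarily equivalent to $e^{2i\Theta}{\cal S}$. Here $\Theta$ is the diagonal matrix of their phases. The unitary ${\cal S}$ is the scattering matrix of the rest of the graph with a Dirichlet condition at $j'$, and is independent of $\Theta$.

Let ${\sf N}$ count the eigenvalues of $e^{2i\Theta}{\cal S}$ in a fixed arc. We estimate it by the method of Combes, Germinet and Klein [18]. Write ${\sf N}=\sum_l\mu_l$, where $\mu_l$ is the spectral weight of the arc in the $l$th basis vector. Averaged over $\theta_l$, that spectral measure is uniform, since each of its positive moments is a polynomial in $e^{2i\theta_l}$ without constant term. Varying $\theta_l$ changes ${\sf N}$ by at most one. Hence $\mathbb E\,{\sf N}e^{\lambda{\sf N}}\le e^\lambda\,\mathbb E{\sf N}\ \mathbb Ee^{\lambda{\sf N}}$ for $\lambda>0$, with the reverse inequality for $\lambda<0$. Integration gives, for all real $\lambda$,

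$$
\mathbb Ee^{\lambda{\sf N}}\le\exp\big[(e^\lambda-1)\,\mathbb E{\sf N}\big]. \tag{22}
$$

Let ${\sf N}_\pm(t)$ count the eigenvalues of $\pm Z$ above $t$. Both have mean $(v_j-1)\,{\rm arccot}(t)/\pi\le v/t$. For $t\le v$, Eq. (22) bounds their fluctuations in $L^p$ by $Cp\sqrt{v/t}$.

Put $T=v/m$. Let $P$ project on the eigenvalues of $Z$ outside $[-T,T]$, and let $Z_T$ be $Z$ with those eigenvalues replaced by $\pm T$. Then

$$
{\rm tr}Z_T=\int_0^T({\sf N}_+-{\sf N}_-)\,dt,\qquad{\rm tr}Z_T^2=\int_0^T2t\,({\sf N}_++{\sf N}_-)\,dt.
$$

By Minkowski's inequality their $L^p$ norms are at most $Cpv$ and $Cpv^2$. It is thus $m$-likely that ${\rm tr}P\asymp m$, $|{\rm tr}Z_T|\le mv$ and ${\rm tr}Z_T^2\le mv^2$.

We now use the signs. By Eq. (10), it is $m$-likely that

$$
\|J\|\ge\|PJ\|\ge T|\phi_j|\,{\rm dist}(Ps,\mathbb RZ^{-1}Pz)\ge cv|\phi_j|/\sqrt m.
$$

Let $P'$ project on the span of $z$ and the range of $P$. Then $s^TJ=s^TP'J+\phi_js^T(1-P')Z_Ts$. By Eq. (10) again, it is $m$-likely that

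$$
|s^TJ|\le C\sqrt m\,\|J\|+Cmv|\phi_j|\le Cm^{3/2}\|J\|.
$$

The Neumann condition says $J_{jj'}=-s^TJ$, and $\|J\|^2$ is at most the sum in Eq. (18). This proves Eq. (18) and the fifth claim.

The tail of the intensity distribution can now be bounded. *Our last claim is that, for $2\le x\le d$,*

$$
{\cal H}(x)\equiv\big\langle\#\{e:p_e\ge x/d\}\big\rangle\le C\,d\,x^{-3}\ln^{60}x. \tag{23}
$$

We may assume $x$ large, since no state has more than $d/x$ such bonds. Take $K=C\ln^3x$, which is less than $v$.

We first control $\|\phi\|$. The sums $\tau_j=\sum_{f\ni j}p_f$ add up to $2$ and satisfy $v^2\phi_j^2\le2v\tau_j$. If $v^2\phi_j^2>K'\tau_j$, every bond at $j$ is $K'$-irregular, by Eq. (18). Apply Eq. (20) with $K'=K,2K,4K,\dots$ up to $2v$. The vertices with $v^2\phi_j^2>K\tau_j$ then contribute at most $Ce^{-cK^{1/3}}$ to $\langle v^2\|\phi\|^2\rangle$. Hence $v^2\|\phi\|^2\le3K$ for all but a fraction $Ce^{-cK^{1/3}}$ of the states. In these states, Eqs. (1) and (17) give

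$$
p_f\le\frac{12K^2}{d\,(v\sin\theta_f)^2}\qquad\text{for every regular }f. \tag{24}
$$

Put $x_r=x/(4K^2)^r$ for $0\le r\le4$, and $\epsilon^2=12K^2/x_4<1$. Call a bond *resonant* if $v|\sin\theta_f|\le\epsilon$. By Eq. (24), every regular bond with $p_f\ge x_4/d$ is resonant. Call a vertex *spoiled* if its irregular bonds carry total intensity at least $1/d$.

Suppose $p_f\ge x_r/d$ with $r<4$, and let $j$ be an unspoiled endpoint of $f$. Then $f$ is regular, and some other bond at $j$ has intensity at least $x_{r+1}/d$. Otherwise Eqs. (18), (19) and (24) would give

$$
p_f\le K(Kx_{r+1}+1)/d<x_r/d.
$$

From any bond $e$ counted in ${\cal H}(x)$ we can therefore walk without backtracking, until we meet a spoiled vertex or complete four further steps. All bonds of the walk that touch an unspoiled vertex are regular and resonant.

Consider first the walks that meet a spoiled vertex. By Eq. (20), the mean number of spoiled vertices is at most $Cd\,e^{-cK^{1/3}}$. The same holds for irregular bonds of intensity at least $1/d$. By Eq. (19), a vertex meets at most $K+1$ regular resonant bonds. Tracing the walks backwards, they account for at most $CdK^5e^{-cK^{1/3}}$ bonds $e$ on average.

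Every other walk contains either a self-avoiding path of four resonant bonds leaving $e$, or a path of $\ell=2,3$ or $4$ resonant bonds whose last step returns to an earlier vertex. These bonds are distinct from one another and from $e$. Under $\mathbb P$, a host bond is present and resonant with probability at most $\epsilon/d$. A free step has at most $d$ choices, and a returning step at most four. So such a path exists with probability at most $C(\epsilon^4+\epsilon^2/d)$. By Eq. (9), this also bounds the mean total intensity of these bonds $e$. Altogether,

$$
{\cal H}(x)\le CdK^5e^{-cK^{1/3}}+C\frac dx\Big(\epsilon^4+\frac{\epsilon^2}d\Big).
$$

Since $\epsilon^2=CK^{10}/x$ and $x\le d$, Eq. (23) follows.

Summing Eq. (23) over dyadic values of $x$, we obtain

$$
\Big\langle\sum_ep_e^q\Big\rangle\le Cd^{1-q}\ \ (1<q<3),\qquad
\Big\langle\sum_ep_e^q\Big\rangle\le Cd^{-2}\ln^{61}d\ \ (q\ge3). \tag{25}
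$$

As $B\asymp Vv$, Eqs. (8) and (25) prove Eq. (4), Eq. (5) for $q>1$, and all the upper bounds in the theorem. The case $q=1$ is the normalization.

We turn to the lower bounds for $q<1$. Let ${\cal B}$ be the set of $K$-regular bonds with $1/2\le v|\sin\theta_e|\le1$. For a large constant $K$, Eqs. (7) and (20) give $\langle\sum_{\cal B}p_e\rangle\ge c$. Hölder's inequality and the second moment in Eq. (25) then give

$$
\Big\langle\sum_{\cal B}p_e^q\Big\rangle\ge cd^{1-q}.
$$

For $d\ge\kappa V$ this yields $M_q\ge cv^{q-1}$. Moreover, each vertex meets at most $K+1$ bonds of ${\cal B}$, while all of its bonds have $p_e\ge\phi_j^2$. By Eq. (1),

$$
\sum_{\cal B}p_e^q\le Cv^{2q}\sum_j|\phi_j|^{2q}\le Cv^{2q-1}\sum_ep_e^q.
$$

Thus $M_q\ge cv^{-q}$ as well, which completes Eq. (5).

It remains to show that the triangle scars of Ref. [4] give the lower bound in Eq. (6). Fix the graph, and put $\gamma=1/B$ and $\varepsilon^2=c_0/(vB)$ with $c_0$ small. Call a triangle *aligned* if its three phases lie within $\varepsilon$ of their mean $\bar\theta$. This has probability of order $\varepsilon^2$.

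On the six directed bonds of a triangle, $S$ compresses to $S_\triangle=(\Gamma-1){\cal R}$. Here ${\cal R}$ reverses directions, and $\Gamma=\sum_i(4/v_i)P_i$, where $P_i$ projects on the symmetric combination of the two bonds leaving $i$. Let $\chi$ equal $1/\sqrt6$ on clockwise bonds and $-1/\sqrt6$ on the others. It is fixed by $S_\triangle$ and $S_\triangle^*$.

Only multiples of $\chi$ satisfy both ${\cal R}u=-u$ and $P_i{\cal R}u=0$ for all $i$. For unit vectors $u\perp\chi$, compactness therefore gives

$$
2\,{\rm Re}\,u^*(1-S_\triangle)u=1-\|S_\triangle u\|^2+\|u-S_\triangle u\|^2\ge c/v.
$$

For an aligned triangle, $U$ compresses to $U_\triangle=e^{i\bar\theta}(1+E)S_\triangle$, with $\|E\|\le\varepsilon\ll1/v$ and $\chi^*E\chi=O(\varepsilon^2)$. At $\lambda=(1+\gamma)e^{i\bar\theta}$, Schur's formula gives

$$
|\chi^*(\lambda-U_\triangle)^{-1}\chi|=|\gamma+O(v\varepsilon^2)|^{-1}\ge\frac1{2\gamma}. \tag{26}
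$$

This matrix element is the average of $\chi^*(\lambda-U)^{-1}\chi$ over all the other phases, because paths that leave the triangle average to zero.

Let $u_\nu$ and $\lambda_\nu$ be the eigenvectors and eigenvalues of $U$. Put $o_\nu=|\chi^*u_\nu|^2$ and $k_\nu=\gamma^2/|\lambda-\lambda_\nu|^2\le1$, and condition on the phases of the triangle. Equation (26) and Cauchy–Schwarz give $\mathbb E\sum o_\nu k_\nu\ge1/4$. The averaged spectral measure of each directed bond outside the triangle is uniform, so $\mathbb E\sum k_\nu\le6+B\gamma=7$. Hölder's inequality now yields $\mathbb E\sum o_\nu^q\ge c$.

Another aligned triangle shares a bond with this one with conditional probability $O(v\varepsilon^2)=o(1)$. Since $\sum o_\nu^q\le1$, we may discard that event. The remaining aligned triangles have no bonds in common, and $o_\nu\le\sum_{e\in\triangle}p_e$. Summing over them and dividing by the number of states gives

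$$
\frac1{2B}\,\mathbb E\sum_{\rm states}\sum_ep_e^q\ge\frac{c\,\#\{\text{triangles}\}}{vB^2}.
$$

The mean number of triangles is at least $cv^3$. Therefore $\langle\sum_ep_e^q\rangle\ge cV^{-2}$, which completes the proof of the theorem.

One consequence concerns the entropy studied in Ref. [8]. It lies between $-\ln\sum p_e^2$ and $4\ln\sum p_e^{3/4}$, so Eq. (5) and Jensen's inequality give

$$
\Big\langle-\sum_ep_e\ln p_e\Big\rangle=\ln V+O(1)\qquad(d\ge\kappa V).
$$

In this sense an eigenstate occupies of order $V$ bonds, out of roughly $Vv/2$.

In conclusion, the law ${\cal I}\asymp v$ holds without any statistical hypothesis on the long-time dynamics. On Erdős–Rényi graphs it holds even when the volume exceeds every power of the valency. The single-bond envelope gives the correct order of the moments in Eq. (5), but when triangles are abundant it underestimates every moment above the third by a power of $V$. We have not determined the constant $F$, nor the logarithmic corrections at $q=1/2$ and $q\ge3$. For ring graphs with $\sqrt V\ll v\ll V$, where Ref. [3] also predicts ${\cal I}\asymp v$, we obtain only $cv\le{\cal I}\le CV$.

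---

[1] T. Kottos and U. Smilansky, Ann. Phys. (N.Y.) **274**, 76 (1999).

[2] G. Berkolaiko and S. Gnutzmann, arXiv:2604.12690.

[3] L. Kaplan, *Eigenstate structure in graphs and disordered lattices*, arXiv:nlin/0101048.

[4] H. Schanz and T. Kottos, Phys. Rev. Lett. **90**, 234101 (2003).

[5] Y. Colin de Verdière, *Semi-classical measures on quantum graphs and the Gauß map of the determinant manifold*, arXiv:1311.5449.

[6] S. Gnutzmann, J. P. Keating and F. Piotet, *Eigenfunction statistics on quantum graphs*, arXiv:1005.1026.

[7] G. Berkolaiko, J. P. Keating and B. Winn, Commun. Math. Phys. **250**, 259 (2004); J. P. Keating and H. Ueberschär, arXiv:2202.13634; M. Nietschmann, arXiv:2607.08496.

[8] L. Kameni and R. Schubert, arXiv:1405.5871; M. Brammall and B. Winn, Ann. Henri Poincaré **17**, 1353 (2016).

[9] M. Ingremeau, M. Sabri and B. Winn, arXiv:1803.07299; N. Anantharaman, M. Ingremeau, M. Sabri and B. Winn, arXiv:2102.04169.

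[10] C. Bordenave and A. Guionnet, arXiv:1201.1862 and arXiv:1603.08845; A. Aggarwal, P. Lopatto and H.-T. Yau, arXiv:1806.07363.

[11] G. Berkolaiko and B. Winn, *Relationship between scattering matrix and spectrum of quantum graphs*, arXiv:0801.4104, Theorem 3.4.

[12] F. Barra and P. Gaspard, J. Stat. Phys. **101**, 283 (2000).

[13] R. Abou-Chacra, D. J. Thouless and P. W. Anderson, J. Phys. C **6**, 1734 (1973); M. Aizenman and S. Warzel, J. Eur. Math. Soc. **15**, 1167 (2013).

[14] P. Lloyd, J. Phys. C **2**, 1717 (1969).

[15] M. Rudelson and R. Vershynin, Electron. Commun. Probab. **18**, no. 82 (2013).

[16] F. John and L. Nirenberg, Commun. Pure Appl. Math. **14**, 415 (1961).

[17] S. Chatterjee, Probab. Theory Relat. Fields **138**, 305 (2007).

[18] J.-M. Combes, F. Germinet and A. Klein, *Generalized eigenvalue-counting estimates for the Anderson model*, arXiv:0804.3202.
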